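\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\hhat}{\hat{h}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\title{Non-vanishing of $p$-adic heights near the cusps}
\author{Claude}
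\date{Autonomous unpublished manuscript}
\subjclass{Primary 14G40; Secondary 11G50, 11J81}
\keywords{$p$-adic height pairings, Schneider's conjecture, Hodge index
theorem, theta functions}

\begin{abstract}
We prove that the canonical $p$-adic height does not vanish on points of
abelian varieties that degenerate deeply at $p$. Fix $p$, the dimension,
the degree of the ground field and $\varepsilon>0$. Consider principally
polarized abelian varieties with toric reduction above $p$, together with a
point of infinite order in the identity component of the N\'eron model.
Assume that the shortest period at $p$ has valuation at least $\varepsilon$
times the sum of the Faltings and N\'eron--Tate heights. Then, with
finitely many exceptions in the whole moduli space, the $p$-adic height of
the point is non-zero, and its valuation is at most linear in the real
heights. In rank one this gives the non-degeneracy conjecture for these
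varieties.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This paper looks for a substitute for positivity in the $p$-adic Arakelov
theory of Besser~\cite{Bes05}.

In the real theory, a divisor on an arithmetic surface that is orthogonal
to all components of all fibers has non-zero self-intersection, unless its
class in the Jacobian is torsion. This is the Hodge index theorem of
Faltings and Hriljac. In the $p$-adic theory the self-intersection is a
$p$-adic height, and no sign prevents it from vanishing.
Schneider~\cite{Sch85} conjectured that the canonical cyclotomic height
pairing is non-degenerate; see~\cite{MTT86} for multiplicative reduction.
In rank one this says that a point of infinite order has non-zero height.

Bertrand~\cite{Ber82} proved the rank one statement for elliptic curves
over $\Q$ with complex multiplication. Burungale and Disegni~\cite{BD}
obtained generic non-vanishing in families of CM abelian varieties.
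Wuthrich~\cite{Wut04} studied the regulator in one-parameter families of
elliptic curves, and Papanikolas~\cite{Pap} proved results in
characteristic $p$. For a general elliptic curve of positive rank even the
non-triviality of the pairing is open; see~\cite{AKS}. Algebraic
independence theorems for complex periods and for $p$-adic logarithms of
algebraic numbers have very recently been announced. As they are quoted
in~\cite{Xia,ATG}, they do not cover the $p$-adic theta values that occur
here, and we do not use them.

We treat abelian varieties $A$ with purely toric reduction above $p$, for
instance Jacobians of Mumford curves. The canonical height $h_p$ is then
that of Mazur and Tate~\cite{MT83}, which corresponds to the unit root
splitting of the Hodge filtration~\cite{IW}. Let $\delta(A)$ be the
valuation of the shortest period of $A$ above $p$. For an elliptic curve
over $\Q$ it is the valuation of the minimal discriminant. Let $P$ be a
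point of infinite order in the identity component of the N\'eron model, and
let $H(A,P)$ be the Faltings height of $A$ plus the N\'eron--Tate height of
$P$. Theorem~\ref{main} says that, in fixed dimension and over fields of
bounded degree,
\begin{equation}\label{eq:intro}
  \delta(A)\ge \varepsilon H(A,P)
  \quad\Longrightarrow\quad
  \ord_p h_p(P)\le C\,H(A,P)
\end{equation}
with finitely many exceptions. In particular $h_p(P)\ne0$. Here
$\varepsilon>0$ is arbitrary, and $A$ is not confined to a one-parameter
family. Corollary~\ref{weier} gives a version in terms of Weierstrass
coefficients.

If $h_p(P)=0$, certain $p$-adic theta values are algebraic. We show that
infinitely many such points near a cusp must come from an algebraic family,
and we exclude the family by monodromy. The first step follows an idea from
the $G$-function method of Bombieri~\cite{Bom81} and Andr\'e~\cite{And89},
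although our series have several variables and we use no differential
equation. A proximity condition like the one in~\eqref{eq:intro} appears in
the work of Corvaja and Zannier~\cite{CZ05} on $S$-unit points. The use of
integral Fourier expansions goes back to the proof of the Mahler--Manin
conjecture~\cite{BDGP}. The second step is modeled on Manin's theorem of
the kernel as treated by Andr\'e~\cite{And92}.

We do not prove Schneider's conjecture. The hypothesis
in~\eqref{eq:intro} is a real restriction, and our constants are not
explicit. We obtain nothing at primes of good reduction, and nothing about
the determinant of the pairing in rank two or more.

\section{Review of theta functions}
\label{sec:review}

We fix embeddings $\Qb\subset\C_p$ and $\Qb\subset\C$. Let $v$ be the
valuation on $\C_p$ with $v(p)=1$, and let $\log_p$ be the branch with
$\log_p p=0$. For a vector $x$ we put $v(x)=\min v(x_j)$. For a matrix $y$,
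on the other hand, $v(y)$ is the matrix of valuations. We write $h$ for the
absolute logarithmic height. Liouville's inequality reads
\begin{equation}\label{eq:liouville}
  v(\alpha)\log p\le[\Q(\alpha):\Q]\,h(\alpha),\qquad \alpha\in\Qb^\times.
\end{equation}

Let $y$ be a symmetric $g\times g$ matrix of invertible variables and
$u=(u_1,\dots,u_g)$. For $n\in\Z^g$ put
$y^{[n]}=\prod_{i,j}y_{ij}^{n_in_j}$. For $a,b\in\{0,1\}^g$ define
\begin{equation*}
  \theta_{a,b}(y,u)=\sum_{n\equiv a\ (2)}(-1)^{b\cdot(n-a)/2}\,y^{[n]}u^n .
\end{equation*}
Let $\theta(y,u)$ be the vector of these $N=4^g$ series.

Put $\ee(x)=e^{2\pi ix}$, $y_{ij}=\ee(\tau_{ij}/8)$ and $u_j=\ee(z_j)$,
with $\tau$ in the Siegel space $\HH$. Up to a fourth root of unity,
$\theta_{a,b}$ becomes Riemann's theta function with characteristic
$(a/2,b/2)$, evaluated at $(\tau,2z)$. In these variables we write
$\theta(\tau,z)$. Riemann's quartic relation~\cite[II.6]{Mum83} gives, for
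each index $m$,
\begin{equation}\label{eq:riemann}
  2^g\,\theta_m(y,u)^4=\sum_{m'}\pm\,\theta_{m'}(y,u^2)\,\theta_{m'}(y,1)^3 .
\end{equation}
A polynomial identity with rational coefficients between theta functions
holds coefficient by coefficient. It therefore also holds over $\C_p$
whenever $v(y)$ is positive definite.

Let $\gamma=(M,a,b)\in\Sp_{2g}\ltimes\mathbb{G}_a^{2g}$, and let $C,D$ be
the lower blocks of $M$. With $z_1=z+\tau a+b$ we put
\begin{align*}
  \gamma(\tau,z)&=\bigl(M\tau,\ {}^t(C\tau+D)^{-1}z_1\bigr),\\
  j(\gamma;\tau,z)&={}^ta\,\tau a+2\,{}^ta\,z-{}^tz_1(C\tau+D)^{-1}Cz_1 .
\end{align*}
Let $\Gamma=\Gamma(4,8)\ltimes\Z^{2g}$. It acts freely on $\HH\times\C^g$.

\begin{theorem}[\cite{Igu72,Mum66}]\label{igusa}
  The map $\tau\mapsto[\theta(\tau,0)]$ identifies
  $\Gamma(4,8)\backslash\HH$ with a smooth locally closed subvariety
  $S\subset\PP^{N-1}$. The map
  $(\tau,z)\mapsto([\theta(\tau,0)],[\theta(\tau,z)])$ identifies
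  $\Gamma\backslash(\HH\times\C^g)$ with an abelian scheme
  $\AAA\subset S\times\PP^{N-1}$ over $S$. If $\gamma\in\Gamma$ and
  $(\tau',z')=\gamma(\tau,z)$, then in $\PP^{2N-1}$
  \begin{equation*}
    [\theta(\tau',0):\theta(\tau',z')]=
    [\theta(\tau,0):\ee(-2j(\gamma;\tau,z))\,\theta(\tau,z)] .
  \end{equation*}
\end{theorem}

Now let $(A,\lambda)$ be a principally polarized abelian variety of
dimension $g$ over $\Qb$, with Poincar\'e bundle $\mathcal{P}$. Put
$L=(1,\lambda)^\ast\mathcal{P}^{\otimes2}$. This bundle is symmetric,
rigidified at the origin and very ample, and it has class $4\lambda$. We
write $\hhat$ for its N\'eron--Tate height. We put
$h(A)=\max(1,h_{\mathrm{Fal}}(A))$, using the stable Faltings height.

Suppose that $A$ has purely toric reduction at $v$. By~\cite{Mum72,BL91},
$A(\C_p)$ is the quotient of $(\C_p^\times)^g$ by the lattice spanned by
the columns of a symmetric matrix $q$, with $v(q)$ positive definite. We
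always choose coordinates in which $v(q)$ is Minkowski reduced, and we
choose a symmetric $y$ with $y_{ij}^8=q_{ij}$.

\begin{definition}
  The \emph{depth} of $A$ is $\delta(A)=\min_{0\ne n\in\Z^g}v(q^{[n]})$.
\end{definition}

The pullback of $L$ to the analytic torus has a trivialization $\one$ that
is symmetric and agrees with the rigidification. The sections
$\theta_m(y,u)\one$ form a basis of $H^0(A_{\C_p},L)$. The trivialization
is unique, since the units on the analytic torus are the monomials. For the
same reason, the rigidified isomorphism $[2]^\ast L\cong L^{\otimes4}$
takes $[2]^\ast\one$ to $\one^{\otimes4}$.

\begin{lemma}\label{thetanull}
  Suppose that $(A,\lambda)$ is defined over a field of degree at most $d$.
  There is a constant $c=c(p,g,d)$ with the following properties.
  \begin{enumerate}
  \item For some $\kappa\in\C_p^\times$, the sections
    $s_m=\kappa\,\theta_m\one$ are defined over a number field $F'$ of
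    degree at most $c$.
  \item The point $o=[\theta(y,1)]$ satisfies $h(o)\le c\,h(A)$.
  \item\label{upper} We have $|v(y_{ij})|\le c\,h(A)$ for all $i,j$.
  \item\label{fiber} If $o\in S$, then the $s_m$ identify the abelian
    variety $A$ with the fiber $\AAA_o$.
  \end{enumerate}
\end{lemma}
\begin{proof}
For $k\in(\Z/4)^g$ put $\vartheta_k=\sum_{n\equiv k\,(4)}y^{[n]}u^n$. These
series are obtained from the $\theta_m$ by a fixed invertible rational
matrix. Up to common factors, the translations by $A[4]$ act on them through
the substitutions $\vartheta_k\mapsto i^{k\cdot l}\vartheta_k$ and
$\vartheta_k\mapsto\vartheta_{k+l}$. These generate an irreducible linear
group, whose image $\mathcal{H}$ in $\operatorname{PGL}_N$ is finite. By
Schur's lemma, the normalizer of $\mathcal{H}$ is finite too.

Consider the embeddings of $A$ by the complete linear system of $L$ under
which $A[4]$ acts as $\mathcal{H}$. They form one orbit of the normalizer,
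and they are permuted by all automorphisms over the field of definition.
This proves (1). The embedding by complex theta functions lies in the same
orbit. So $h(o)$ differs by a bounded amount from the usual theta height of
$A$. The latter is $O_g(h(A))$, by the comparison of Bost and
David~\cite[Corollary~1.3]{Paz12}. This proves (2).

Put $B=v(y)$. Since $B$ is reduced, all its entries are at most $B_{gg}$ in
absolute value, and
\begin{equation}\label{eq:mink}
  {}^tnBn\ge c_g\sum_jB_{jj}n_j^2\qquad(n\in\mathbb{R}^g)
\end{equation}
with $c_g>0$. Thus $\vartheta_0(y,1)$ is a unit, while
$v(\vartheta_k(y,1))\ge c_gB_{gg}$ if $k_g\ne0$. The latter values do not
all vanish, for otherwise translation by $(1,\dots,1,i)$ would fix $o$.
Applying \eqref{eq:liouville} to a non-zero ratio
$\vartheta_k(y,1)/\vartheta_0(y,1)$ gives (3).

The closure of $\AAA$ in $\PP^{N-1}\times\PP^{N-1}$ is cut out by theta
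identities, which may be taken with rational coefficients. These hold over
$\C_p$, so the closure contains $\{o\}\times A$. If $o\in S$, its fiber
over $o$ is $\AAA_o$, because $\AAA$ is proper over $S$. Hence $A=\AAA_o$
by dimension. The origins agree, so the group laws agree.
\end{proof}

At each place $w$ of a field of definition, $L$ has a canonical metric
$\|\cdot\|_w$. It is the unique bounded metric for which
$[2]^\ast L\cong L^{\otimes4}$ is an isometry. Put
$\|s(Q)\|_w=\max_m\|s_m(Q)\|_w$. The next lemma uses duplication in the way
Manin and Zarhin did.

\begin{lemma}\label{supnorm}
  For all $Q\in A(\overline{F'_w})$ we have
  $\|s(Q)\|_w\le c_w\|s(0)\|_w$. Here $c_w=2^{g/3}$ if $w$ is archimedean,
  and $c_w=|2|_w^{-g/3}$ otherwise.
\end{lemma}
\begin{proof}
The relation \eqref{eq:riemann} is homogeneous. Since
$[2]^\ast\one=\one^{\otimes4}$, it is an identity between the algebraic
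sections $s_m$. It gives
$\|s(Q)\|_w^4\le c_w^3\,\|s(2Q)\|_w\,\|s(0)\|_w^3$. Now take the supremum
over $Q$.
\end{proof}

\section{The canonical height as a theta value}
\label{sec:height}

Let $F$ be a number field of degree $d$. Let $(A,\lambda)$ be principally
polarized over $F$, with purely toric reduction, split or not, at every
place above $p$. Let $A^0(F)$ be the group of points that extend to the
identity component of the N\'eron model. It has finite index in $A(F)$.
With $\sigma$ running over the embeddings $F\to\Qb$, we put
\begin{equation*}
  \delta(A)=\min_\sigma\delta(A^\sigma),\qquad H(A,P)=h(A)+\hhat(P).
\end{equation*}

Let $P\in A^0(F)$. The canonical extension of the Poincar\'e biextension
gives an extension $\mathcal{L}$ of $L$ to the identity component, and
$[2]^\ast\mathcal{L}\cong\mathcal{L}^{\otimes4}$. The invertible
$\mathcal{O}_F$-module $P^\ast\mathcal{L}$ therefore induces the canonical
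metric on $L_P$ at every finite place. Its norm to $\Z$ has a generator
$e$, unique up to sign.

Put $A'=\prod_\sigma A^\sigma$, with the product polarization and its
bundle $L'$, and put $P'=(P^\sigma)_\sigma$. We have
$\delta(A')=\delta(A)$ and $h(A')\le d\,h(A)$. We view $e$ as an element of
$L'_{P'}=\bigotimes_\sigma L^\sigma_{P^\sigma}$. The arithmetic degree of
$P^\ast\mathcal{L}$ is $d\,\hhat(P)$, so
\begin{equation}\label{eq:norme}
  \|e\|_w=1\quad(w\text{ finite}),\qquad
  \|e\|_w=\exp(-d\,\hhat(P))\quad(w\text{ archimedean}).
\end{equation}

The point $P'$ has a unique lift $u$ to the torus whose coordinates are
units. On such points $\log\|\one\|$ is bounded, and it is multiplied by
$4$ under squaring. Hence $\|\one(u)\|=1$.

\begin{definition}
  We define $\mu(P)$ by $e=\mu(P)\,\one(u)$, and we put
  $h_p(P)=\log_p\mu(P)$.
\end{definition}

By uniqueness, the factors of $\one(u)$ that belong to a place $w\mid p$
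are the conjugates of a single element $\one_w\in L_P\otimes F_w$. It
follows that $\mu(P)\in\Z_p^\times$.

\begin{proposition}\label{isMT}
  Up to sign, $h_p(P)=2\langle P,\lambda P\rangle$, where
  $\langle\ ,\ \rangle$ is the canonical pairing of Mazur and Tate for the
  cyclotomic idele class character.
\end{proposition}
\begin{proof}
The character is $\log_p\circ\Nm_{F_w/\Q_p}$ at $w\mid p$, and
$-\ord_w(\cdot)\log_p\Nm w$ at the other finite places. For a non-zero
$x\in L_P$, the norm of $x$ is $\pm\prod_w(\Nm w)^{\ord_wx}\,e$. Hence
\begin{equation*}
  h_p(P)=\sum_{w\mid p}\log_p\Nm_{F_w/\Q_p}(x/\one_w)
  -\sum_{w\nmid p}\ord_w(x)\log_p\Nm w .
\end{equation*}
At $w\nmid p$, the canonical splitting of~\cite[\S1]{MT83} is the one that
vanishes on the integral points of the biextension. This accounts for the
second sum.

At $w\mid p$, it is the unique splitting that extends the one given by the
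trivialization of the biextension over the formal groups. The pullback of
$\mathcal{P}$ to the product of the two analytic tori is trivial as a
biextension~\cite{BL91}. This trivialization restricts to the formal one,
because the latter is unique. Along $(1,\lambda)$ its square is symmetric
and rigidified, so it equals $\one$. This accounts for the first sum.
\end{proof}

The next proposition turns a small value of $h_p(P)$ into a good algebraic
approximation to a theta point. In it, $\theta$ and $y$ refer to the
variety $A'$, of dimension $gd$.

\begin{proposition}\label{approx}
  There are a constant $c=c(p,g,d)$ and a unit $\eta\in\Z_p^\times$ with
  $v(\eta-1)=v(h_p(P))$, such that the point
  \begin{equation*}
    \xi=[\theta(y,1):\eta\,\theta(y,u)]
  \end{equation*}
  is algebraic, of degree at most $c$ and of height at most $c\,H(A,P)$.
\end{proposition}
\begin{proof}
Let $\zeta\in\Q_p$ be the root of unity for which $\eta=\zeta/\mu(P)$ lies
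in $1+2p\Z_p$. Then $v(\eta-1)=v(\log_p\eta)=v(h_p(P))$. Let $s_m$ be the
sections given by Lemma~\ref{thetanull} for $A'$, and let $e_0\in L'_0$ be
the rigidification. Then
\begin{equation*}
  \xi=[\,s_m(0)/e_0:\zeta\,s_m(P')/e\,]_m ,
\end{equation*}
so $\xi$ is algebraic of bounded degree. We bound these coordinates at each
place by Lemma~\ref{supnorm} and~\eqref{eq:norme}, and sum over the places.
This gives $h(\xi)\le h(o)+d\,\hhat(P)+O(gd)$. Lemma~\ref{thetanull} bounds
$h(o)$.
\end{proof}

\section{Algebraic points near a cusp}
\label{sec:points}

This section contains the Diophantine part of the proof. It applies to
arbitrary integral power series. Let $t=(t_1,\dots,t_m)$ and
$T=t_1\cdots t_m$. Let $f=(f_0,\dots,f_r)$ be a vector of Laurent series.
Assume that, for some integer $\kappa\ge0$, the entries of
$\varphi=T^\kappa f$ lie in $\Z[[t]]$ and converge on the open complex unit
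polydisc $\mathbb{D}$.

\begin{definition}
  Let $V\subset\PP^r$ be a closed subvariety, with homogeneous ideal
  $I(V)$. We let $\Sigma(V)$ be the closure in $\mathbb{D}$ of
  \begin{equation*}
    \{t\in\mathbb{D}:\ T\ne0,\ G(f(t))=0\text{ for all }G\in I(V)\}.
  \end{equation*}
\end{definition}
This is an analytic set, and none of its components lies in $\{T=0\}$. A
sequence of points of $V$ is called \emph{generic} if every proper closed
subset of $V$ contains only finitely many of its terms.

\begin{proposition}\label{cusp}
  Let $h_i\to\infty$ be real numbers and let $c\ge1$. Let
  $t^{(i)}\in\C_p^m$, and let $\xi_i\in\PP^r(\Qb)$ have a coordinate vector
  $x_i\in\C_p^{r+1}$ with $v(x_i)=0$. Assume that
  \begin{enumerate}
  \item $h_i/c\le v(t^{(i)}_j)\le c\,h_i$ for all $j$;
  \item $\xi_i$ has degree at most $c$ and height at most $c\,h_i$;
  \item\label{close} $v\bigl(x_i-f(t^{(i)})\bigr)/h_i\to\infty$;
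  \item $(\xi_i)$ is a generic sequence in an irreducible variety
    $V\subset\PP^r_{\Qb}$.
  \end{enumerate}
  Then $\Sigma(V)$ contains the origin and has dimension at least $\dim V$
  there.
\end{proposition}
\begin{proof}
Let $n=\dim V$. Let $V$ be defined over the number field $K$, and let the
forms $G_l$ generate its ideal over $K$. In $R=K[[t]]$, with maximal ideal
$\mm$, let $I$ be the ideal generated by the $G_l(\varphi)$. Let
$J=(I:T^\infty)$, and fix $b$ with $T^bJ\subset I$.

The same construction in the ring $\C\{t\}$ of convergent series gives an
ideal whose zero set is the germ of $\Sigma(V)$ at $0$. The ring $\C[[t]]$
is flat over both $R$ and $\C\{t\}$, and saturation commutes with flat
extension. So the two ideals have the same Hilbert--Samuel function.
Suppose the conclusion is false. Then there is a constant $c_1$ with
\begin{equation*}
  \dim_KR/(J+\mm^M)\le c_1M^{n-1}\qquad(M\ge1).
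\end{equation*}
When $n=0$ this holds because $J=R$.

Fix an integer $\Lambda$ with
\begin{equation}\label{eq:Lambda}
  \Lambda/c>(b+\kappa)mc+c^2[K:\Q]/\log p .
\end{equation}
The forms of degree $k$ modulo $I(V)$ span a space of dimension at least
$k^n/n!$. For large $k$ this exceeds $c_1(\Lambda k)^{n-1}$. We can
therefore fix $k\ge1$ and a form $\Phi\notin I(V)$ of degree $k$ over $K$
such that $\Phi(\varphi)\in J+\mm^{\Lambda k}$. Then
\begin{equation}\label{eq:aux}
  T^{b+\kappa k}\,\Phi(f)=\sum_lA_l\,G_l(\varphi)+E,
  \qquad E\in\mm^{\Lambda k}.
\end{equation}
By moving the high order terms of the $A_l$ into $E$, we may assume that
the $A_l$ are polynomials. The equation then shows that the coefficients of
$E$ have bounded denominators. So \eqref{eq:aux} can be evaluated at
$t^{(i)}$.

From now on $O(1)$ denotes a quantity that is bounded as $i\to\infty$. We
have $v(E(t^{(i)}))\ge\Lambda kh_i/c-O(1)$. Since $G_l(x_i)=0$,
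assumption~\eqref{close} shows that
$v(G_l(\varphi(t^{(i)})))/h_i\to\infty$. It also shows that
$v(\Phi(x_i)-\Phi(f(t^{(i)})))/h_i\to\infty$. Hence, for large $i$,
\begin{equation*}
  v(\Phi(x_i))\ge\bigl(\Lambda/c-(b+\kappa)mc\bigr)\,k\,h_i-O(1).
\end{equation*}

By genericity, $\Phi(x_i)\ne0$ for large $i$. Divide $\Phi(x_i)$ by the
$k$-th power of a unit coordinate of $x_i$. The result is a non-zero
algebraic number, of degree at most $c[K:\Q]$ and height at most
$kc\,h_i+O(1)$. By~\eqref{eq:liouville},
\begin{equation*}
  v(\Phi(x_i))\le c^2[K:\Q]\,k\,h_i/\log p+O(1).
\end{equation*}
As $h_i\to\infty$, the last two inequalities contradict~\eqref{eq:Lambda}.
\end{proof}

\section{The monodromy of an algebraic family}
\label{sec:monodromy}

We now take for $f$ the theta functions, expanded at a cusp, and work over
$\C$. Let $m=g(g+3)/2$.

\begin{definition}
  A \emph{chart} is a list of $m$ linearly independent pairs $(B_j,b_j)$,
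  where $B_j$ is a positive definite symmetric integer matrix and
  $b_j\in\Z^g$. Given a chart we put
  \begin{equation*}
    y_{kl}=\prod_jt_j^{(B_j)_{kl}},\qquad u_k=\prod_jt_j^{(b_j)_k},\qquad
    f(t)=\bigl(\theta(y,1),\theta(y,u)\bigr).
  \end{equation*}
\end{definition}
The map $t\mapsto(y,u)$ is an isogeny of tori. The exponent of $t_j$ in
$y^{[n]}u^n$ is ${}^tnB_jn+b_j\cdot n$, which is bounded below and grows
quadratically. So $f$ satisfies the assumptions of
Section~\ref{sec:points}, with $r=2N-1$.

Let $\XX\subset\PP^{2N-1}$ be the locally closed set of points $[x:x']$
with $x\ne0$, $x'\ne0$ and $([x],[x'])\in\AAA$. By Theorem~\ref{igusa}, the
map
\begin{equation*}
  \pi:\HH\times\C^g\times\C^\times\to\XX,\qquad
  (\tau,z,\eta)\mapsto[\theta(\tau,0):\eta\,\theta(\tau,z)]
\end{equation*}
is a Galois covering with group $\Gamma$. An element $\gamma$ multiplies
$\eta$ by $\ee(2j(\gamma;\tau,z))$. On $\mathbb{D}\setminus\{T=0\}$ the
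functions $(\tau,z)$ are local coordinates, and $[f(t)]=\pi(\tau,z,1)$. In
particular, $[f]$ is an immersion into $\XX$.

\begin{proposition}\label{torsion}
  Let $V\subset\PP^{2N-1}$ be an irreducible closed subvariety. Suppose
  that $\Sigma(V)$ contains the origin and has dimension at least $\dim V$
  there. Then $V$ has a dense Zariski open subset $V^\circ\subset\XX$ such
  that $[x']$ is a torsion point of $\AAA_{[x]}$ for every
  $[x:x']\in V^\circ$.
\end{proposition}
\begin{proof}
Let $n=\dim V$, and let $\Sigma_0$ be a component of the germ of
$\Sigma(V)$ at $0$ of dimension at least $n$. Since $[f]$ is an immersion,
both $\Sigma_0$ and $V\cap\XX$ have dimension $n$. So $V\cap\XX$ is open
and dense in $V$. Let $V^\circ$ be its smooth locus. It carries the
pullback of $\AAA$, with the section $P=[x']$.

The points of $\Sigma_0$ at which $T=0$, or which map outside $V^\circ$,
form a proper analytic subset. So there is a holomorphic disc
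$\rho\mapsto t(\rho)$ in $\Sigma_0$, with $t(0)=0$, that meets this subset
only at $\rho=0$. Lift the universal cover of the punctured disc by
$(\tau,z,1)$. Let $\widetilde V$ be the connected component of
$\pi^{-1}(V^\circ)$ that contains this lift. It is a manifold of dimension
$n$. Near a point of the lifted disc it contains a local lift of
$\Sigma_0$, which also has dimension $n$. By the identity theorem,
\begin{equation}\label{eq:leaf}
  \eta=1\quad\text{on }\widetilde V .
\end{equation}

Let $\Delta\subset\Gamma$ be the stabilizer of $\widetilde V$, so that
$V^\circ=\Delta\backslash\widetilde V$. Let $G$ be its Zariski closure in
$\Sp_{2g}\ltimes\mathbb{G}_a^{2g}$ over $\Q$. We identify $W=\Q^{2g}$ with
the first homology of the fibers, by $(a,b)\mapsto\tau a+b$. Then $G$ acts
on $W$ by affine maps, and the linear parts of the elements of $\Delta$
form the monodromy group of $\AAA$ over $V^\circ$.

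Let $n_j\ge1$ be the order of vanishing of $t_j(\rho)$. Put
$B_\ast=8\sum n_jB_j$ and $b_\ast=\sum n_jb_j$. The matrix $B_\ast$ is
positive definite. Going once around the puncture shows that $\Delta$
contains
\begin{equation*}
  \gamma_\ast:(\tau,z)\mapsto(\tau+B_\ast,\,z+b_\ast).
\end{equation*}
Its linear part is $M_\ast(a,b)=(a,b-B_\ast a)$. So the kernel and the
image of $M_\ast-1$ both equal the Lagrangian subspace $W_0=\{a=0\}$.

We claim that $G$ contains no translation other than the identity.
By~\eqref{eq:leaf}, the function $j(\gamma;\cdot)$ is constant on
$\widetilde V$ for each $\gamma\in\Delta$. Fix two points $(\tau,z,1)$ and
$(\tau',z',1)$ of $\widetilde V$. The expression
\begin{equation*}
  \det(C\tau+D)\det(C\tau'+D)\,
  \bigl(j(\gamma;\tau,z)-j(\gamma;\tau',z')\bigr)
\end{equation*}
is a polynomial in $\gamma$. It vanishes on $\Delta$, and hence on $G$. The
translations in $G$ form a subspace $U\subset W$ that is stable under
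monodromy. For $(a,b)\in U$ we conclude that
${}^ta\,\tau a+2\,{}^ta\,z$ is constant on $\widetilde V$. Applying
$\gamma_\ast$ gives ${}^taB_\ast a+2\,{}^ta\,b_\ast=0$. The same holds for
$-a$, so ${}^taB_\ast a=0$ and $a=0$. Thus $U\subset W_0$.

By Deligne's theorem~\cite[4.2.6]{Del71}, the monodromy representation on
$W$ is semisimple. Let $U'$ be a stable complement to $U$. Then
\begin{equation*}
  U\subset W_0=(M_\ast-1)W=(M_\ast-1)U'\subset U'.
\end{equation*}
So $U=0$, as claimed.

It follows that $G$ is isomorphic to the Zariski closure of the monodromy
group, which is reductive. Its affine action on $W$ therefore has a fixed
point $(a_0,b_0)\in\Q^{2g}$. The function $z-\tau a_0-b_0$ on
$\widetilde V$ then descends to a holomorphic section $\omega$ of the
relative Lie algebra of $\AAA$ over $V^\circ$. If $k$ is a common
denominator of $a_0$ and $b_0$, we have $kP=\exp(k\omega)$. For each
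$l\ge1$, the holomorphic section $\exp(k\omega/l)$ is a connected component
of the finite \'etale cover $[l]^{-1}(kP)$. It is therefore algebraic. So
$kP$ is divisible by every integer in $\AAA(\C(V))$.

Finally, the generic fiber has no constant part. Indeed, the homology of a
constant part would be a symplectic subspace of $W$ fixed by $M_\ast$,
whereas $W_0$ is isotropic. By the Lang--N\'eron
theorem~\cite[Chapter~6]{Lan83}, the group $\AAA(\C(V))$ is finitely
generated. Hence $kP=0$.
\end{proof}

\section{The non-vanishing theorem}
\label{sec:thms}

We can now prove the result announced in the introduction.

\begin{theorem}\label{main}
  Fix a prime $p$, integers $g,d\ge1$ and a real number $\varepsilon>0$.
  There is a constant $C$ with the following property. Let $A$ be a
  principally polarized abelian variety of dimension $g$ over a number
  field $F$ of degree at most $d$, with purely toric reduction at all
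  places above $p$. Let $P\in A^0(F)$ have infinite order. If
  \begin{equation*}
    \delta(A)\ge\varepsilon H(A,P)\qquad\text{and}\qquad H(A,P)\ge C,
  \end{equation*}
  then $h_p(P)\ne0$, and in fact $v(h_p(P))\le C\,H(A,P)$.
\end{theorem}
\begin{proof}
Suppose not. Then there is a sequence $(F_i,A_i,P_i)$ as in the statement
such that, with $h_i=H(A_i,P_i)$,
\begin{equation*}
  h_i\to\infty,\qquad\delta(A_i)\ge\varepsilon h_i,\qquad
  v(h_p(P_i))/h_i\to\infty .
\end{equation*}
We will pass to subsequences freely. In particular, we may assume that all
the $F_i$ have the same degree. Proposition~\ref{approx} gives varieties
$A'_i$ of a fixed dimension, with parameters $y_i$, points $P'_i$ with
lifts $u_i$, and algebraic points $\xi_i$ with coordinates
\begin{equation*}
  x_i=\bigl(\theta(y_i,1),\ \eta_i\,\theta(y_i,u_i)\bigr).
\end{equation*}
The $\xi_i$ have bounded degree and height $O(h_i)$, and
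$v(\eta_i-1)/h_i\to\infty$. All these theta values are integral, since the
coordinates of $u_i$ are units. Moreover $\theta_{0,0}(y_i,1)$ is a unit.
Hence $v(x_i)=0$.

The matrices $v(y_i)/h_i$ are bounded, by part~\eqref{upper} of
Lemma~\ref{thetanull}. So we may assume that they converge to a matrix $B$.
Their diagonal entries are at least $\varepsilon/8$, so $B$ is positive
definite by~\eqref{eq:mink}.

The pairs $(B',b')$ with $B'$ positive definite form an open cone. Hence
there is a chart such that $(B,0)=\sum_j\nu_j(B_j,b_j)$ with all $\nu_j>0$.
Choose $t^{(i)}\in(\C_p^\times)^m$ mapping to $(y_i,u_i)$. The pairs
$(B_j,b_j)$ are linearly independent, so $v(t^{(i)}_j)/h_i\to\nu_j$. We
also have $v(x_i-f(t^{(i)}))\ge v(\eta_i-1)$ for large $i$.

Let $V$ be a minimal closed subset of projective space over $\Qb$ that
contains $\xi_i$ for infinitely many $i$, and keep only those $i$. Then $V$
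is irreducible and the sequence is generic in $V$. All the assumptions of
Proposition~\ref{cusp} now hold, so Proposition~\ref{torsion} applies to
$V$.

The complement of $V^\circ$ in $V$ is a proper closed subset, so its
algebraic points are not Zariski dense. Hence $\xi_i\in V^\circ$ for large
$i$. By part~\eqref{fiber} of Lemma~\ref{thetanull}, the fiber of $\AAA$ at
$[\theta(y_i,1)]$ is $A'_i$, and $[\theta(y_i,u_i)]$ is its point $P'_i$.
So $P'_i$ is torsion. Then $P_i$ is torsion too, which is a contradiction.
\end{proof}

\begin{corollary}\label{finite}
  Fix $p$, $g$, $d$ and $\varepsilon$. Consider the triples
  $(A,\lambda,P)$ as in the theorem that satisfy
  $\delta(A)\ge\varepsilon H(A,P)$. Outside finitely many
  $\Qb$-isomorphism classes we have $h_p(P)\ne0$. Outside the same classes,
  the canonical cyclotomic height pairing on $A(F)\otimes\Q_p$ is
  non-degenerate whenever $A(F)$ has rank one.
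\end{corollary}
\begin{proof}
By the Northcott property for the Faltings height and the N\'eron--Tate
height, only finitely many classes have $H(A,P)<C$. Now apply the theorem
and Proposition~\ref{isMT}.
\end{proof}

\begin{remark}
Let $A$ be the Jacobian of a regular semistable arithmetic surface whose
fibers above $p$ are geometrically unions of rational curves. Then
$\delta(A)$ is the length of the shortest cycle in the dual graphs of these
fibers, with lengths normalized by $v(p)=1$. A divisor of degree $0$ on
every component of every fiber has its class in $A^0(F)$. For such
divisors, in the range considered, Theorem~\ref{main} is the $p$-adic
counterpart of the Hodge index theorem recalled in the introduction.
\end{remark}

For elliptic curves the hypotheses can be read off from an equation.

\begin{corollary}\label{weier}
  Fix $p$ and $\varepsilon>0$. Consider the equations
  \begin{equation*}
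    Y^2+a_1XY+a_3Y=X^3+a_2X^2+a_4X,\qquad a_j\in\Z,\quad\gcd(a_3,a_4)=1,
  \end{equation*}
  with discriminant $\Delta\ne0$, such that $p\mid\Delta$, $p\nmid c_4$ and
  $p^{v(\Delta)}\ge\max_j|a_j|^\varepsilon$. For all but finitely many of
  them, the point $P=(0,0)$ either is torsion or has non-zero $p$-adic
  height.
\end{corollary}
\begin{proof}
The curve $E$ has multiplicative reduction at $p$, and
$\delta(E)=v(\Delta)$. Since $\gcd(a_3,a_4)=1$, the point $P$ lies in the
smooth locus of the given model. This locus is a smooth group scheme with
connected fibers, so $P\in E^0(\Q)$. The standard height estimates give
$H(E,P)=O(1+\log\max|a_j|)$. Thus $\delta(E)\ge\varepsilon'H(E,P)$, for some
$\varepsilon'>0$ depending only on $p$ and $\varepsilon$.

If $P$ has infinite order and $h_p(P)=0$, the theorem bounds $H(E,P)$. This
bounds $v(\Delta)=-v(j(E))$, and hence the $a_j$.
\end{proof}

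\begin{remark}
The coefficients $(a_1,a_2,a_3,a_4)=(1,2,1,1)$ give a nodal cubic with
$c_4=9$. Let $p\ne3$. Then Corollary~\ref{weier} covers all non-singular
equations with $\gcd(a_3,a_4)=1$ whose coefficients, for some $n\ge1$, are
congruent to $(1,2,1,1)$ modulo $p^n$ and at most $p^{n/\varepsilon}$ in
absolute value. If $p\equiv2\pmod 3$ the reduction is non-split, and $h_p$
is then, up to a constant factor, the height in the $p$-adic Birch and
Swinnerton-Dyer conjecture of~\cite{MTT86}. At a split prime that
conjecture uses a modified height, which our theorem does not treat.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AKS} T.~Adachi, Y.~Katagiri and R.~Shii, \emph{A difference
formula of $p$-adic height pairings via the Bloch--Kato logarithm map},
arXiv:2609.35626.

\bibitem{And89} Y.~Andr\'e, \emph{$G$-functions and geometry}, Vieweg, 1989.

\bibitem{And92} Y.~Andr\'e, \emph{Mumford--Tate groups of mixed Hodge
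structures and the theorem of the fixed part}, Compositio Math.
\textbf{82} (1992).

\bibitem{ATG} \emph{Arithmetic tensor geometry and the cost of sharing
information}, arXiv:2612.21913.

\bibitem{BDGP} K.~Barr\'e-Sirieix, G.~Diaz, F.~Gramain and G.~Philibert,
\emph{Une preuve de la conjecture de Mahler--Manin}, Invent. Math.
\textbf{124} (1996).

\bibitem{Ber82} D.~Bertrand, \emph{Valeurs de fonctions th\^eta et hauteurs
$p$-adiques}, S\'eminaire de Th\'eorie des Nombres, Paris 1980--81,
Birkh\"auser, 1982.

\bibitem{Bes05} A.~Besser, \emph{$p$-adic Arakelov theory}, J. Number
Theory \textbf{111} (2005).

\bibitem{Bom81} E.~Bombieri, \emph{On $G$-functions}, Recent progress in
analytic number theory, vol.~2, Academic Press, 1981.

\bibitem{BL91} S.~Bosch and W.~L\"utkebohmert, \emph{Degenerating abelian
varieties}, Topology \textbf{30} (1991).

\bibitem{BD} A.~Burungale and D.~Disegni, \emph{On the non-vanishing of
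$p$-adic heights on CM abelian varieties, and the arithmetic of Katz
$p$-adic $L$-functions}, arXiv:1803.09268.

\bibitem{CZ05} P.~Corvaja and U.~Zannier, \emph{$S$-unit points on analytic
hypersurfaces}, Ann. Sci. \'Ecole Norm. Sup. \textbf{38} (2005).

\bibitem{Del71} P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math.
IH\'ES \textbf{40} (1971).

\bibitem{Igu72} J.~Igusa, \emph{Theta functions}, Springer, 1972.

\bibitem{IW} A.~Iovita and A.~Werner, \emph{$p$-adic height pairings on
abelian varieties with semistable ordinary reduction}, arXiv:math/0209362.

\bibitem{Lan83} S.~Lang, \emph{Fundamentals of Diophantine geometry},
Springer, 1983.

\bibitem{MT83} B.~Mazur and J.~Tate, \emph{Canonical height pairings via
biextensions}, Arithmetic and geometry, vol.~I, Birkh\"auser, 1983.

\bibitem{MTT86} B.~Mazur, J.~Tate and J.~Teitelbaum, \emph{On $p$-adic
analogues of the conjectures of Birch and Swinnerton-Dyer}, Invent. Math.
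\textbf{84} (1986).

\bibitem{Mum66} D.~Mumford, \emph{On the equations defining abelian
varieties I, II}, Invent. Math. \textbf{1} (1966) and \textbf{3} (1967).

\bibitem{Mum72} D.~Mumford, \emph{An analytic construction of degenerating
abelian varieties over complete rings}, Compositio Math. \textbf{24} (1972).

\bibitem{Mum83} D.~Mumford, \emph{Tata lectures on theta I}, Birkh\"auser,
1983.

\bibitem{Pap} M.~Papanikolas, \emph{Canonical heights on elliptic curves in
characteristic $p$}, arXiv:math/9907018.

\bibitem{Paz12} F.~Pazuki, \emph{Theta height and Faltings height}, Bull.
Soc. Math. France \textbf{140} (2012).

\bibitem{Sch85} P.~Schneider, \emph{$p$-adic height pairings I, II},
Invent. Math. \textbf{69} (1982) and \textbf{79} (1985).

\bibitem{Wut04} C.~Wuthrich, \emph{On $p$-adic heights in families of
elliptic curves}, J. London Math. Soc. \textbf{70} (2004).

\bibitem{Xia} Li~Xiang, \emph{Joint algebraic independence of Gamma values,
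prime logarithms, odd zeta and even beta values}, arXiv:2612.21001.

\end{thebibliography}

\end{document}
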